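\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nchyp}{\operatorname{nchyp}_p}
\newcommand{\sd}{\mathrm{sd}}
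\newcommand{\perm}{\mathrm{perm}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Regulator constants and the isomorphism problem\\ for lattices over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. For groups with cyclic Sylow $p$-subgroups, Torzewski proved that regulator constants pair Brauer relations non-degenerately with permutation lattices, modulo formal kernels. Under a further hypothesis, he deduced that they combine with the character and an invariant of Yakovlev to determine rationally self-dual $\Z_p[G]$-lattices. We compute the kernel of his pairing for every $G$. We also show that a Brauer relation which pairs trivially with all lattices is a relation in characteristic $p$. This answers both of his questions. By allowing regulator constants of twists, we then extend his classification to all lattices over all finite groups. An explicit finite list of twists suffices whenever the Sylow $p$-subgroups are cyclic. For all other groups no finite list suffices, even if one is given the Tate cohomology of every subgroup in every degree.
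\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite group $G$ and a prime $p$. A \emph{Brauer relation} is a combination $\theta=\sum n_K[K]$ of transitive $G$-sets $[K]=G/K$ whose permutation representation over $\Q$ is zero. To $\theta$ and a $\Z_p[G]$-lattice $M$ with $M\otimes\Q_p$ self-dual, Dokchitser--Dokchitser \cite{DD} attach a \emph{regulator constant} $C_\theta(M)$, built from the discriminants of the sublattices $M^K$. We write $\nu_\theta(M)$ for its $p$-adic valuation. For unit groups and Mordell--Weil groups these numbers are linked to quotients of regulators, and so one would like to know how much of $M$ they remember.

Let $\BR_0(G)$ be the $\Q$-vector space of Brauer relations. Let $\BR_p(G)$ be the subspace of relations \emph{in characteristic $p$}, those whose permutation representation is already zero over $\Z_p$. These have $\nu_\theta=0$ \cite[Lem.~3.6]{Bar12}. Torzewski \cite{Tor} introduced the \emph{permutation pairing}
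\[
\BR_0(G)/\BR_p(G)\times A(G,\perm)/A(G,\cyc)\longrightarrow\Q,\qquad (\theta,M)\longmapsto\nu_\theta(M).
\]
Here $A(G,\perm)$ is spanned by the lattices $\Z_p[G/K]$, and $A(G,\cyc)$ by those with $K$ cyclic. He proved that it is non-degenerate if $G$ has cyclic Sylow $p$-subgroups \cite[Thm.~1.1]{Tor}, and asked for a description of the groups for which it is degenerate \cite[Question~3.13]{Tor}.

A group $H$ is \emph{$p$-hypo-elementary} if it has a normal Sylow $p$-subgroup $P_H$ with cyclic quotient $\bar H=H/P_H$. The Frattini quotient $P_H/\Phi(P_H)$ is then a semisimple $\F_p[\bar H]$-module. We call $H$ \emph{degenerate} if this module has a direct summand of the form
\[
V\oplus V'\qquad\text{or}\qquad V\oplus\F_p\oplus\F_p,
\]
where $V,V'$ are non-trivial simple modules and $V\not\cong V'$.

\begin{thm}\label{intro1}
For every $G$ and $p$, both kernels of the permutation pairing have dimension equal to the number of conjugacy classes of degenerate $p$-hypo-elementary subgroups of $G$. In particular, the pairing is non-degenerate if and only if there are no such subgroups.
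\end{thm}

Torzewski also asked whether a relation outside $\BR_p(G)$ can pair trivially with \emph{every} lattice \cite[Question~3.3]{Tor}. This was left open already for $C_3\times C_3\times S_3$. The answer is no, and a stronger statement holds. Let $\theta_G$ be the \emph{Artin relation}, the unique relation that differs from $[G]$ by a combination of $[C]$ with $C$ cyclic. We shall see that $\nu_\theta$ extends canonically to the whole representation ring $A(G)$ of $\Z_p[G]$-lattices, with no self-duality required (Construction~\ref{extension}).

\begin{thm}\label{intro2}
Let $G$ be any finite group and $p$ any prime.
\begin{enumerate}[i)]
\item If $\theta\in\BR_0(G)$ does not lie in $\BR_p(G)$, then $v_p(C_\theta(M))\neq0$ for an explicit $\Z[G]$-lattice $M$.
\item The kernel of the symmetric pairing $\la M,N\ra=\nu_{\theta_G}(M\otimes N)$ on $A(G)$ is exactly the span of the lattices induced from cyclic subgroups.
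\end{enumerate}
\end{thm}

We now turn to the isomorphism problem. When the Sylow $p$-subgroups are cyclic, Yakovlev \cite{Yak} showed that a diagram of groups $H^1(-,M)$ determines $M$ up to trivial source summands (see Theorem~\ref{yak}). The main result of \cite{Tor}, Theorem~1.3 there, says that $M$ is determined by this diagram, its character and its regulator constants. It has three hypotheses: the Sylow $p$-subgroups are cyclic, $M\otimes\Q_p$ is self-dual, and the trivial source $\Z_{(p)}[G]$-lattices lie in $A(G,\perm)$. With these invariants the last hypothesis is necessary \cite[Rem.~6.10]{Tor}, and it fails for groups as small as $C_5\rtimes C_4$. All three can be removed if $M$ may be twisted before regulator constants are taken.

\begin{thm}\label{intro3}
Let $G$ be a finite group, $p$ a prime and $M,N$ any two $\Z_p[G]$-lattices.
\begin{enumerate}[a)]
\item If $G$ has cyclic Sylow $p$-subgroups, then $M\cong N$ if and only if
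\begin{enumerate}[i)]
\item $M\otimes\Q_p\cong N\otimes\Q_p$,
\item $\nu_{\theta_H}(M\down_H\otimes W)=\nu_{\theta_H}(N\down_H\otimes W)$ for each non-cyclic $p$-hypo-elementary $H\le G$ and each of the finitely many indecomposable $\Z_p[\bar H]$-lattices $W$,
\item the Yakovlev diagrams of $M$ and $N$ are isomorphic.
\end{enumerate}
\item For arbitrary $G$, we have $M\cong N$ if and only if
\begin{enumerate}[i)]
\item $M\otimes\Q_p\cong N\otimes\Q_p$,
\item $\nu_{\theta_G}(M\otimes X)=\nu_{\theta_G}(N\otimes X)$ for every lattice $X$,
\item the Yakovlev diagrams of $M\down_C$ and $N\down_C$ are isomorphic for each cyclic $C\le G$.
\end{enumerate}
It is enough to test ii) on a finite set of lattices $X$ which depends only on $M$.
\end{enumerate}
\end{thm}

The constants in \cite{Tor} are those of a) with $W$ trivial. For every $G$ we also give an explicit finite list of twists, independent of $M$, which recovers the trivial source part of $M$ from its character and its remaining summands (Theorem~\ref{trivpart}).

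One might hope for a finite list in b) that does not depend on $M$, perhaps at the price of using more cohomology. Our last result shows that a) already covers every group for which this is possible.

\begin{thm}\label{intro4}
Suppose that the Sylow $p$-subgroups of $G$ are not cyclic, and let $f_1,\dots,f_k\colon A(G)\to\Q$ be any linear maps. Then there are non-isomorphic rationally self-dual lattices $M,N$ such that
\begin{enumerate}[i)]
\item $M\otimes\Q_p\cong N\otimes\Q_p$,
\item $f_j(M)=f_j(N)$ for all $j$,
\item there are isomorphisms $\HH^i(K,M)\cong\HH^i(K,N)$, for all $i\in\Z$ and $K\le G$, which commute with restriction, corestriction and conjugation.
\end{enumerate}
\end{thm}

The results of \cite{Tor} are the strongest we know of on these questions. Later work gives cohomological formulae for regulator constants \cite{Cap25,Cap26} and applies Yakovlev's theorem to unit groups \cite{BLM,LL}.

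Several ideas below are borrowed. Lemma~\ref{gaschutz} is a variant of Gasch\"utz's factorisation \cite{Gas} of Hall's Eulerian function \cite{Hall}, whose derivative at $1$ was studied by Shareshian \cite{Sha}. Benson--Parker \cite{BP} used almost split sequences to prove non-degeneracy of pairings on representation rings, and Carlson--Chebolu--Min\'a\v{c} \cite{CCM} used them to produce maps that Tate cohomology cannot see. The obstruction in Lemma~\ref{split} is familiar from the theory of algebraic tori \cite{CTS}.

\medskip\noindent\textbf{Outline:} Section~\ref{prelim} collects background. Theorem~\ref{intro2} is proved in Section~\ref{pairings}, together with an integral refinement. Theorems~\ref{intro1}, \ref{intro3} and \ref{intro4} are proved in Sections~\ref{permsec}, \ref{yaksec} and \ref{noncyc} respectively, and Section~\ref{examples} contains examples. Section~\ref{noncyc} does not use Sections~\ref{permsec} and \ref{yaksec}.

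\section{Preliminaries}\label{prelim}

\subsection{Notation}

\begin{notat}
A \emph{lattice} is a $\Z_p[G]$-module which is free of finite rank over $\Z_p$.
\begin{itemize}
\item We write $\one$ for the trivial lattice, $M^*$ for the dual of $M$, and $\up,\down$ for induction and restriction. The length of a finite $\Z_p$-module is denoted by $\ell(-)$.
\item $A(G)$ is the representation ring of lattices, tensored with $\Q$. By the Krull--Schmidt theorem it has the indecomposable lattices $Y$ as a basis, and $m_Y(x)$ is the coefficient of $Y$ in $x$. Duals, ranks of fixed points and characters $\chi_x$ are extended linearly. We view character values as complex numbers.
\item $A(G,\sd)$ is spanned by the \emph{rationally self-dual} lattices, those with $M\otimes\Q_p$ self-dual. $A(G,\triv)$ is spanned by the \emph{trivial source} lattices, the summands of permutation lattices.
\item $A_0(G)=\{x\in A(G):\chi_x=0\}$. If $\chi_M=\chi_N$, then $M-N=(M\oplus M^*)-(N\oplus M^*)$ is a difference of rationally self-dual lattices. Hence $A_0(G)\subseteq A(G,\sd)$.
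\item $\nchyp(G)$ is a set of representatives for the conjugacy classes of non-cyclic $p$-hypo-elementary subgroups. For $p$-hypo-elementary $H$, we regard $A(\bar H)$ as a subring of $A(H,\triv)$ by inflation.
\end{itemize}
\end{notat}

\subsection{Brauer relations and species}

Let $B(G)$ be the Burnside ring tensored with $\Q$. It maps to $A(G)$ by $[K]\mapsto\Z_p[G/K]$, and $[K]\,x=x\down_K\up^G$ for $x\in A(G)$. Counting $H$-fixed points gives a ring homomorphism $b\mapsto b^H$, the \emph{mark} at $H$. The marks identify $B(G)$ with a product of copies of $\Q$, one for each conjugacy class of subgroups. Let $e_H^G$ be the primitive idempotent belonging to $H$, and put $e_H=e_H^H\in B(H)$. With $\mu$ the M\"obius function of the poset of subgroups, we have \cite{Glu}
\begin{equation}\label{idem}
e_H=\sum_{K\le H}\frac{\mu(K,H)}{|H:K|}\,[K],\qquad e_H\up^G=|N_G(H):H|\,e_H^G .
\end{equation}

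The character of $b\in B(G)$ takes the value $b^{\la g\ra}$ at $g$. So $\BR_0(G)$ is the ideal spanned by the $e_H^G$ with $H$ non-cyclic, and $\theta_G$ is the sum of these idempotents. Thus $\theta_G\theta=\theta$ for all $\theta\in\BR_0(G)$, and $\theta_G\down_H=\theta_H$. For any $\theta=\sum n_K[K]\in\BR_0(G)$ and any lattice $M$, we have $\theta M\in A_0(G)$ and $\sum n_K\rk M^K=0$.

Let $H\le G$ be $p$-hypo-elementary and $x\in A(G,\triv)$. The part of $x\down_H$ made up of indecomposables with vertex $P_H$ is an element $x_H\in A(\bar H)$. For each generator $c$ of $\bar H$, define the \emph{species} $t_{H,c}(x)=\chi_{x_H}(c)$.

\begin{thm}[Conlon; see {\cite[\S5.5]{Ben1}, \cite[\S6.3]{Tor}}]\label{conlon}
The $t_{H,c}$ are ring homomorphisms $A(G,\triv)\to\mathbb{C}$, and no non-zero element is killed by all of them. For $b\in B(G)$ we have $t_{H,c}(b)=b^H$.
\end{thm}

In particular $\BR_p(G)$ is spanned by the $e_H^G$ with $H$ not $p$-hypo-elementary.

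\begin{lemma}\label{minimal}
Let $x\in A(G,\triv)\cap A_0(G)$ be non-zero. Then there are $H\in\nchyp(G)$ and $w\in A(\bar H)$ such that $x\down_H=e_Hw$ and $\chi_w(c)\ne0$ for some generator $c$ of $\bar H$.
\end{lemma}

\begin{proof}
Choose $H$ minimal such that some $t_{H,c}(x)$ is non-zero, and put $w=x_H$. The species of $x\down_H$ and of $e_Hw$ vanish at proper subgroups of $H$, and they agree at $H$. So these elements are equal. If $H$ were cyclic, with a generator $h$ lifting $c$, we would have $\chi_x(h)=\chi_w(c)\neq0$.
\end{proof}

\subsection{Regulator constants}

\begin{mydef}
Let $\theta=\sum n_K[K]\in\BR_0(G)$ and let $M$ be rationally self-dual. Choose a non-degenerate $G$-invariant bilinear form $\beta$ on $M\otimes\Q_p$, and set
\[
\nu_\theta(M)=\sum_K n_K\,v_p\Big(\det\big(\tfrac1{|K|}\beta\,\big|\,M^K\big)\Big),
\]
where the determinant is taken in a $\Z_p$-basis of $M^K$. For integral $\theta$ this is $v_p(C_\theta(M))$.
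\end{mydef}

We use the following facts from \cite{DD}, which are collected in \cite[\S2.5]{Tor}. The number $\nu_\theta(M)$ does not depend on $\beta$, and it defines a bilinear map $\BR_0(G)\times A(G,\sd)\to\Q$. For $H\le G$, $\eta\in\BR_0(H)$, $x\in A(G,\sd)$ and $y\in A(H,\sd)$, we have
\begin{equation}\label{frob}
\nu_\theta(y\up^G)=\nu_{\theta\down_H}(y),\qquad \nu_{\eta\up^G}(x)=\nu_\eta(x\down_H).
\end{equation}
Applying both identities with $b=[H]$ and extending linearly gives
\begin{equation}\label{balanced}
\nu_\theta(bx)=\nu_{b\theta}(x)\qquad\text{for all } b\in B(G).
\end{equation}

The next lemma is known in various forms, see \cite{Bar14} and \cite[Prop.~2.12]{Cap25}.

\begin{lemma}\label{index}
Let $0\to X'\to X\xrightarrow{q}X''$ be an exact sequence of lattices in which $q$ has finite cokernel. Then $X-X'-X''\in A_0(G)$, and for $\theta=\sum n_K[K]\in\BR_0(G)$,
\[
\nu_\theta(X-X'-X'')=2\sum_K n_K\,\ell\big((X'')^K/q(X^K)\big).
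\]
\end{lemma}

\begin{proof}
Suppose first that $X'=0$. After adding $X^*$ to both $X$ and $X''$, we may assume that they are rationally self-dual. Use the same form for both. Passing to a sublattice of index $p^k$ raises the valuation of a determinant by $2k$, which gives the formula.

In general, choose $\pi\colon X\to X'$ which restricts to multiplication by some $p^k$ on $X'$. Apply the first case to $(\pi,q)\colon X\to X'\oplus X''$. By the snake lemma, the cokernel of this map on $K$-fixed points has length $k\rk (X')^K+\ell((X'')^K/q(X^K))$. The first terms contribute $0$ to the sum.
\end{proof}

\section{Pairings on the full representation ring}\label{pairings}

In this section we extend regulator constants to all lattices and prove Theorem~\ref{intro2}.

\subsection{The tensor pairing}

\begin{constr}\label{extension}
For any $x\in A(G)$, the element $\theta_Gx$ lies in $A_0(G)\subseteq A(G,\sd)$. We may therefore define
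\[
\nu_\theta(x):=\nu_\theta(\theta_Gx).
\]
By \eqref{balanced} this agrees with the old definition on $A(G,\sd)$. Since $\theta_G\down_H=\theta_H$ and $\theta_G\cdot(y\up^G)=(\theta_Hy)\up^G$, the identities \eqref{frob} and \eqref{balanced} now hold for all $x$ and $y$. The \emph{tensor pairing} on $A(G)$ is $\la x,y\ra=\nu_{\theta_G}(xy)$. It satisfies
\begin{equation}\label{adjoint}
\la x,y\up_H^G\ra=\nu_{\theta_H}(x\down_H\cdot y)\qquad\text{for } y\in A(H).
\end{equation}
\end{constr}

\begin{constr}\label{delta}
Let $Y$ be an indecomposable lattice. Its endomorphism ring is local, and we write $p^{d_Y}$ for the order of the residue field. There is an exact sequence of lattices
\[
0\to Y'\to E_Y\xrightarrow{q}Y,
\]
with $q$ of finite cokernel, such that a map from a lattice to $Y$ factors through $q$ if and only if it is not a split surjection. If $Y$ is not projective, take the almost split sequence ending in $Y$, which exists by \cite{RS} and has $q$ surjective. If $Y$ is projective, take $Y'=0$ and let $E_Y$ be the unique maximal submodule of $Y$. Put
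\[
\delta_Y=E_Y-Y'-Y\in A_0(G).
\]
\end{constr}

\begin{prop}\label{dual}
For all $x\in A(G)$ and $\theta\in\BR_0(G)$, we have $\nu_\theta(x^*\delta_Y)=2d_Y\,m_Y(\theta x)$.
\end{prop}

\begin{proof}
Let $L$ be indecomposable. The cokernel of $\Hom_G(L,E_Y)\to\Hom_G(L,Y)$ is zero if $L\not\cong Y$, and is the residue field of $\End_G(Y)$ if $L=Y$. So for an arbitrary lattice $L$ this cokernel has length $d_Ym_Y(L)$.

We may assume that $x=M$ is a lattice. Tensor the sequence of Construction~\ref{delta} with $M^*$ and apply Lemma~\ref{index}. We have $(M^*\otimes-)^K=\Hom_G(M\down_K\up^G,-)$, so the term indexed by $K$ has length $d_Ym_Y([K]M)$. Summing over $K$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2} ii)]
The idempotent $\theta_G$ restricts to zero on cyclic subgroups, and $[G]-\theta_G$ is a combination of $[C]$ with $C$ cyclic. Hence the lattices induced from cyclic subgroups span exactly $\{x:\theta_Gx=0\}$. Such $x$ lie in the kernel of the pairing by definition. Conversely, let $x$ lie in the kernel. Then $2d_Ym_Y(\theta_Gx^*)=\la x,\delta_Y\ra=0$ for all $Y$, so $\theta_Gx^*=0$. Permutation lattices are self-dual, so $\theta_Gx=0$.
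\end{proof}

\subsection{Explicit lattices}

\begin{notat}
Let $H$ be non-cyclic and $p$-hypo-elementary. Write $n=|\bar H|$ and $p^d=|P_H|$, so that $d\ge1$. Let $\varepsilon\colon\Z_p[H]\to\Z_p$ be the augmentation, and put
\[
J_H=\{z\in\Z_p[H]:\varepsilon(z)\in p^{d-1}\Z_p\},\qquad \lambda(H)=\nu_{e_H}(\one).
\]
For $w\in A(\bar H)$, let $\sigma(w)$ be the average of $\chi_w$ over the $\varphi(n)$ generators of $\bar H$.
\end{notat}

\begin{lemma}\label{explicit}
If $w\in A(\bar H)$ satisfies $w=w^*$, then
\[
\nu_{e_H}(w)=\lambda(H)\,\sigma(w),\qquad \nu_{e_H}(wJ_H)-2\nu_{e_H}(w)=\frac{2\varphi(n)}{n}\,\sigma(w).
\]
\end{lemma}

\begin{proof}
Put $n_K=\mu(K,H)/|H:K|$ and $j_K=v_p(|H:K|)$. As $w=\frac12(w+w^*)$, it is a combination of $\Z_p[\bar H]$-lattices $W$ that carry a perfect invariant form. Since $p\nmid n$, each $W^K$ is an orthogonal summand of $W$, so the form is perfect on $W^K$. Using $\sum n_K\rk W^K=0$, we get
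\begin{equation}\label{Wformula}
\nu_{e_H}(w)=-\sum_Kn_Kv_p(|K|)\rk w^K=\sum_K n_K\,j_K\rk w^K .
\end{equation}
Let $b\in B(\bar H)$ be the element whose mark at each subgroup is the average of $\chi_w$ over the generators of that subgroup. These averages are rational. Then $\rk b^K=\rk w^K$ for all $K$, where here $b$ is viewed as a virtual lattice. By \eqref{Wformula} and \eqref{balanced}, and since $be_H=\sigma(w)e_H$, we obtain $\nu_{e_H}(w)=\nu_{e_H}(b)=\sigma(w)\lambda(H)$.

The lattice $F=W\otimes\Z_p[H]$ is free, so $\nu_{e_H}(F)=0$ by \eqref{frob}, and $F^K$ consists of norms. Hence $1\otimes\varepsilon$ maps $F^K$ onto $|K|W^K$. The sublattice $W\otimes J_H$ is the preimage of $p^{d-1}W$. So $F^K/(W\otimes J_H)^K$ has length $\max(0,j_K-1)\rk W^K$. By Lemma~\ref{index} and \eqref{Wformula},
\[
\nu_{e_H}(wJ_H)-2\nu_{e_H}(w)=-2\sum_{j_K\ge1}n_K\rk w^K=2\sum_{K\ge P_H}n_K\rk w^K .
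\]
The last sum equals $\frac1n\sum_{\bar K\le\bar H}\mu(\bar K,\bar H)\sum_{c\in\bar K}\chi_w(c)$. By M\"obius inversion this is $\varphi(n)\sigma(w)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2} i)]
Since $\theta\notin\BR_p(G)$, there is a minimal $p$-hypo-elementary $H$ with $\theta^H\ne0$. It is non-cyclic because $\theta\in\BR_0(G)$. Subgroups of $H$ are again $p$-hypo-elementary, so $\theta\down_H=\theta^He_H$. By \eqref{frob} and Lemma~\ref{explicit},
\[
\nu_\theta(J_H\up^G)-2\nu_\theta(\Z_p[G/H])=2\theta^H\varphi(n)/n\neq0 .
\]
So we may take for $M$ either $\Z[G/H]$ or the lattice induced from $J_H\cap\Z[H]$.
\end{proof}

\subsection{Integral structure}

Proposition~\ref{dual} also tells us which values regulator constants take on integral relations. Let $\mathit{br}_0(G)$ be the group of Brauer relations with integer coefficients.

\begin{prop}
The homomorphisms $\mathit{br}_0(G)\to\Z$ of the form $\theta\mapsto\nu_\theta(M)-\nu_\theta(N)$, with $\chi_M=\chi_N$, make up the group generated by the maps $\theta\mapsto2d_Ym_Y(\theta)$, where $Y$ runs over the indecomposable trivial source lattices. If $G$ is a $p$-group, this group is all of $\Hom(\mathit{br}_0(G),2\Z)$.
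\end{prop}

\begin{proof}
These homomorphisms form a group, and $\delta_Y$ realises $2d_Ym_Y$. Conversely, embed $M$ in $N$ with finite index, and put $Q(T)=\Hom_G(T,N)/\Hom_G(T,M)$. By Lemma~\ref{index},
\[
\nu_\theta(M)-\nu_\theta(N)=2\sum_Y m_Y(\theta)\,\ell(Q(Y)).
\]
As $Q(Y)$ is a module over $\End_G(Y)$, its length is divisible by $d_Y$.

If $G$ is a $p$-group, the $Y$ are the lattices $\Z_p[G/K]$, one for each conjugacy class of subgroups. Here $d_Y=1$, and $m_Y(\theta)$ is the coefficient of $[K]$ in $\theta$. These coefficients generate $\Hom(\mathit{br}_0(G),\Z)$, since $\mathit{br}_0(G)$ is a direct summand of the integral Burnside ring.
\end{proof}

\section{The kernel of the permutation pairing}\label{permsec}

We prove Theorem~\ref{intro1} by diagonalising the pairing and then computing the diagonal entries.

\begin{lemma}\label{diagonal}
The $e_H^G$ with $H\in\nchyp(G)$ give a basis of both $\BR_0(G)/\BR_p(G)$ and $A(G,\perm)/A(G,\cyc)$. In these bases the permutation pairing is diagonal, with entries $\lambda(H)/|N_G(H):H|$.
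\end{lemma}

\begin{proof}
We have $A(G,\perm)=B(G)/\BR_p(G)$. The $[C]$ with $C$ cyclic span the same subspace of $B(G)$ as the $e_C^G$ with $C$ cyclic. This gives the bases. By \eqref{balanced}, $\nu_{e_H^G}(e_K^G)=\nu_{e_H^Ge_K^G}(\one)$, which vanishes for $H\neq K$. For $H=K$, apply \eqref{idem} and \eqref{frob}.
\end{proof}

\begin{notat}
For a $p$-hypo-elementary group $H$ with $|\bar H|=n$, write
\[
U=P_H/\Phi(P_H)\cong\F_p^{\,a}\oplus\bigoplus_VV^{a_V},
\]
where $V$ runs over the non-trivial simple $\F_p[\bar H]$-modules. Define the polynomial
\[
F_H(T)=\sum_{K\le H}\frac{\mu(K,H)}{|H:K|}\,T^{\,v_p(|H:K|)} .
\]
\end{notat}

\begin{lemma}\label{gaschutz}
We have
\[
F_H(T)=\frac{\varphi(n)}n\,\prod_{i=0}^{a-1}\big(1-p^{i-1}T\big)\,\prod_V\prod_{i=0}^{a_V-1}\big(1-|V|^i\,T^{\dim V}\big).
\]
\end{lemma}

\begin{proof}
Let $t\ge0$ be an integer, and choose $(g,x_1,\dots,x_t)\in H\times P_H^t$ uniformly at random. All entries lie in a given subgroup $K$ with probability $|H:K|^{-1}p^{-tv_p(|H:K|)}$. By M\"obius inversion, $F_H(p^{-t})$ is the probability that the tuple generates $H$. As $\Phi(P_H)\le\Phi(H)$, we may factor out $\Phi(P_H)$ and assume that $P_H=U$.

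For the tuple to generate $H$, the image of $g$ must generate $\bar H$. This has probability $\varphi(n)/n$. Suppose that it does, and write $g=su$, where $u$ is the $p$-part of $g$. Then $\la s\ra$ is a complement to $U$, and for fixed $s$ the element $u$ is uniformly distributed in $U^{\bar H}=\F_p^{\,a}$. The tuple generates $H$ if and only if $u,x_1,\dots,x_t$ generate $U$ as an $\F_p[\bar H]$-module.

The ring $\F_p[\bar H]$ is a product of fields, so this is an independent condition on each isotypic component. We need $t+1$ random vectors to span $\F_p^{\,a}$. For each $V$, we need $t$ random vectors to span a space of dimension $a_V$ over the field with $|V|$ elements. Now $k$ random vectors span $\F_q^{\,m}$ with probability $\prod_{i=0}^{m-1}(1-q^{i-k})$. This proves the identity at $T=p^{-t}$ for every $t\geq 0$, and hence as an identity of polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}]
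Let $H\in\nchyp(G)$. Equation \eqref{Wformula} with $w=\one$ says that
\[
\lambda(H)=F_H'(1).
\]
The case $t=0$ of the previous proof shows that $F_H(1)=0$. So $\lambda(H)=0$ if and only if $F_H$ has a multiple zero at $1$. By Lemma~\ref{gaschutz}, the order of this zero is the number of $V$ with $a_V>0$, increased by one if $a\ge2$. It exceeds one exactly when $H$ is degenerate. Cyclic groups are never degenerate, so Lemma~\ref{diagonal} completes the proof.
\end{proof}

\begin{remark}\label{cyclicsylow}
If $G$ has cyclic Sylow $p$-subgroups, then $\dim U\le1$ and no subgroup is degenerate. For non-cyclic $H$ we find $F_H(T)=\frac{\varphi(n)}n(1-T)$ and $\lambda(H)=-\varphi(n)/n$. So the pairing is negative definite in this case. This recovers \cite[Thm.~1.1]{Tor}, and accounts for the totients in the determinants of \cite[\S4.1]{Tor}.
\end{remark}

\section{Yakovlev's theorem and twisted regulator constants}\label{yaksec}

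In this section we prove Theorem~\ref{intro3}. Write $M=M_{\triv}\oplus M_{\mathrm{nt}}$, where $M_{\triv}$ has trivial source and $M_{\mathrm{nt}}$ has no non-zero trivial source summand. Both parts are well defined up to isomorphism.

\subsection{The trivial source part}

\begin{notat}
Let $\mathcal X(G)$ be the following finite set of lattices. For each $H\in\nchyp(G)$ and each indecomposable $\Z_p[\bar H]$-lattice $W$, it contains $W\up_H^G$ if $H$ is not degenerate, and $(W\otimes J_H)\up_H^G$ if $H$ is degenerate.
\end{notat}

\begin{thm}\label{trivpart}
Let $G$ be any finite group, and let $M,N$ be lattices with $M_{\mathrm{nt}}\cong N_{\mathrm{nt}}$ and $\chi_M=\chi_N$. If $\la M,X\ra=\la N,X\ra$ for all $X\in\mathcal X(G)$, then $M\cong N$.
\end{thm}

\begin{proof}
The element $x=M-N$ lies in $A(G,\triv)\cap A_0(G)$. Suppose that it is non-zero, and take $H$ and $w$ as in Lemma~\ref{minimal}. By \eqref{adjoint} and \eqref{balanced}, we have $\la x,y\up^G\ra=\nu_{e_H}(wy)$ for all $y\in A(H)$.

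The element $ww^*$ is self-dual and has character $|\chi_w|^2$, so $\sigma(ww^*)>0$. We apply Lemma~\ref{explicit} to it. If $H$ is not degenerate, then $\lambda(H)\neq0$ and
\[
\la x,w^*\up^G\ra=\lambda(H)\,\sigma(ww^*)\neq0 .
\]
If $H$ is degenerate, then $\lambda(H)=0$ and
\[
\la x,(w^*J_H)\up^G\ra=\frac{2\varphi(n)}{n}\,\sigma(ww^*)\neq0 .
\]
In both cases the second argument lies in the span of $\mathcal X(G)$, which contradicts the hypothesis.
\end{proof}

\subsection{Arbitrary lattices}

Suppose that $G$ has a cyclic Sylow $p$-subgroup, with subgroups $P_r>\dots>P_0=1$. The \emph{Yakovlev diagram} of $M$ is
\[
H^1(P_r,M)\rightleftarrows H^1(P_{r-1},M)\rightleftarrows\cdots\rightleftarrows H^1(P_0,M),
\]
where the maps are restriction and corestriction. An isomorphism of such diagrams is a family of $\Z_p[N_G(P_i)]$-isomorphisms commuting with these maps.

\begin{thm}[{\cite[Thm.~2.1]{Yak}; see also \cite[Thm.~6.6]{Tor}}]\label{yak}
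If $G$ has cyclic Sylow $p$-subgroups and the lattices $M,N$ have isomorphic Yakovlev diagrams, then $M_{\mathrm{nt}}\cong N_{\mathrm{nt}}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{intro3}]
The conditions are clearly necessary. In a), no subgroup is degenerate by Remark~\ref{cyclicsylow}. So by \eqref{adjoint}, condition ii) says that $\la M,X\ra=\la N,X\ra$ for all $X\in\mathcal X(G)$. Now apply Theorems~\ref{yak} and \ref{trivpart}.

For b), put $x=M-N$. Part a), applied to a cyclic subgroup $C$, shows that $x\down_C=0$, since condition ii) of a) is then empty. As $[G]-\theta_G$ is a combination of such $[C]$, we have $x=\theta_Gx$.

Let $Y$ be an indecomposable summand of $M^*$. Condition ii) for the three lattices $Y',E_Y,Y$, together with Proposition~\ref{dual}, gives
\[
0=\la x,\delta_Y\ra=2d_Ym_Y(\theta_Gx^*)=2d_Y\big(m_Y(M^*)-m_Y(N^*)\big).
\]
Hence $M^*$ is isomorphic to a direct summand of $N^*$. Their ranks are equal, so $M\cong N$. We used only three lattices $X$ for each indecomposable summand of $M^*$.
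\end{proof}

\begin{remark}
Given i), the conditions ii) can be stated without Construction~\ref{extension}. Embed $M$ in $N$ with finite index and write $\theta=\sum n_K[K]$. By Lemma~\ref{index}, the equality $\nu_\theta(M\otimes X)=\nu_\theta(N\otimes X)$ says that
\[
\sum_Kn_K\,\ell\big((N\otimes X)^K/(M\otimes X)^K\big)=0 .
\]
\end{remark}

\begin{remark}\label{count}
By linear algebra, $\mathcal X(G)$ may be thinned out to exactly $\dim\big(A(G,\triv)\cap A_0(G)\big)$ lattices in Theorems~\ref{trivpart} and \ref{intro3} a). No shorter list of linear maps $A(G)\to\Q$ will do, because $H^1$ vanishes on trivial source lattices.
\end{remark}

\section{Groups with non-cyclic Sylow $p$-subgroups}\label{noncyc}

Here we prove Theorem~\ref{intro4}. We shall find infinitely many almost split sequences which split on Tate cohomology.

\begin{notat}
For a lattice $M$ and $i\in\Z$, let $\cH^i(M)$ be the contravariant functor $T\mapsto\HH^i(G,T^*\otimes M)$ on permutation lattices. Its value at $\Z_p[G/K]$ is $\HH^i(K,M)$. Restriction, corestriction and conjugation are all induced by maps between permutation lattices. So isomorphisms of functors $\cH^i(M)\cong\cH^i(N)$ give Theorem~\ref{intro4} iii). We also put
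\[
\HH^i_\omega(G,M)=\ker\Big(\HH^i(G,M)\to\prod_{C\le G\text{ cyclic}}\HH^i(C,M)\Big).
\]
\end{notat}

We work in the stable category of lattices, in which maps that factor through a projective lattice are set to zero. It is triangulated, with shift $\Omega^{-1}$ and finite morphism groups $\sHom$, and $\cH^i(M)(T)=\sHom(\Omega^iT,M)$.

\begin{lemma}\label{split}
Let $S$ be a finite group, and let $Y$ be an indecomposable $\Z_p[S]$-lattice with $\HH^j_\omega(S,Y)\ne0$ for all $j\in\Z$. Then $\cH^i(E_Y)\cong\cH^i(Y'\oplus Y)$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
The lattice $Y$ is not projective, so $0\to Y'\to E_Y\xrightarrow{q}Y\to0$ is exact. By the long exact sequence, it is enough to find a natural section of $\cH^i(E_Y)\to\cH^i(Y)$ for each $i$.

There are only finitely many transitive permutation lattices, and all morphism groups are finite. So there is an exact sequence of functors on permutation lattices
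\[
\sHom(-,T_1)\longrightarrow\sHom(-,T_0)\longrightarrow\cH^i(Y)\longrightarrow0,
\]
with $T_0,T_1$ permutation lattices. By Yoneda's lemma it is given by maps $u\colon T_1\to T_0$ and $\alpha\colon\Omega^iT_0\to Y$ with $\alpha\circ\Omega^iu=0$. Form a triangle
\[
\Omega^iT_1\xrightarrow{\Omega^iu}\Omega^iT_0\xrightarrow{\ \pi\ }Z\longrightarrow\Omega^{i-1}T_1 .
\]
Then $\alpha=\gamma\pi$ in the stable category, for some map of lattices $\gamma\colon Z\to Y$.

We claim that $\HH^{i+1}_\omega(S,Z)=0$. Since $H^1(S,T_0)=0$, the triangle embeds this group in $\HH^2_\omega(S,T_1)$. Shapiro's lemma identifies $H^2(S,\Z_p[S/K])$ with $\Hom(K,\Q_p/\Z_p)$. A class which dies on all cyclic subgroups of $S$ gives a homomorphism which is trivial on all cyclic subgroups of $K$, and so is zero. This proves the claim.

It follows that $Y$ is not a summand of $Z$. So $\gamma$ is not a split surjection, and $\gamma=q\gamma'$ for some $\gamma'\colon Z\to E_Y$. The map $\gamma'\pi$ defines a natural transformation $\sHom(-,T_0)\to\cH^i(E_Y)$. As $\gamma'\pi\circ\Omega^iu=0$, it descends to $\cH^i(Y)$. As $q\gamma'\pi=\alpha$, the result is a section.
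\end{proof}

\begin{lemma}\label{family}
Let $S=C_p\times C_p$, or let $p=2$ and $S=Q_8$. Then there are infinitely many non-isomorphic indecomposable $\Z_p[S]$-lattices $Y$ with $\HH^j_\omega(S,Y)\neq0$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
\emph{The case $S=C_p\times C_p=\la g_1,g_2\ra$.} Let $f\in\F_p[t]$ be monic and irreducible of degree at least two. Let $S$ act on $R_f=\F_p[t,z]/(f,z^p)$, with $g_1$ acting as $1+z$ and $g_2$ as $1+tz$. Choose an exact sequence $0\to L_f\to F\to R_f\to0$ with $F$ a free lattice. Reduction modulo $p$ gives an exact sequence
\begin{equation}\label{fourterm}
0\to R_f\to L_f/pL_f\to F/pF\to R_f\to0 .
\end{equation}
For a non-trivial $g=g_1^ag_2^b$, the element $g-1$ acts as $z$ times a unit, because $a+bt$ is non-zero modulo $f$. So $R_f$ is free over $\F_p[\la g\ra]$, and by \eqref{fourterm} $L_f$ is free over $\Z_p[\la g\ra]$. The norm of $S$ acts on $R_f$ as $t^{p-1}z^{2p-2}=0$. Hence $H^1(S,L_f)\cong\HH^0(S,R_f)=R_f^S\ne0$, and $L_f$ has a non-projective indecomposable summand $Y_f$.

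We show that $Y_f$ determines $f$. Let $k=\overline{\F}_p$. For non-zero $(a,b)\in k^2$, put $u=1+a(g_1-1)+b(g_2-1)$. The algebra $k[S]$ is free over $k[u]$. Dade's lemma \cite[\S5.8]{Ben2} states that a finitely generated $k[S]$-module is free if it is free over every such $k[u]$. So $Y_f\otimes k$ is non-free over some $k[u]$. By \eqref{fourterm}, $R_f\otimes k$ is then non-free over every $k[u]$ for which this happens. On $R_f\otimes k$ the element $u-1$ acts as $(a+bt)z$, so $b\ne0$ and $-a/b$ is a root of $f$. Thus the $Y_f$ are pairwise non-isomorphic.

Now fix $j$ and put $L=\Omega^{1-j}Y_f$, so that $H^1(S,L)\cong\HH^j(S,Y_f)$. This lattice is non-projective, and it is free over each subgroup of order $p$. Let $C$ be one such subgroup. Inflation gives $H^i(S/C,L^C)\cong H^i(S,L)$ for $i=1,2$. The character of $L$ vanishes away from the identity, so $L^C\otimes\Q_p$ is free over $\Q_p[S/C]$. Hence $L^C$ has Herbrand quotient one, and $H^1(S,L)$ and $H^2(S,L)$ have the same order. A lattice over a $p$-group whose Tate cohomology vanishes in two consecutive degrees is projective \cite[Ch.~IX]{Ser}. So $\HH^j(S,Y_f)\neq0$. This group equals $\HH^j_\omega(S,Y_f)$, since $Y_f$ is free over every cyclic subgroup.

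\emph{The case $S=Q_8$.} Let $Z$ be the centre of $S$ and $\bar S=S/Z\cong C_2\times C_2$. Let $Y$ be the inflation of one of the $\Z_2[\bar S]$-lattices $Y_f$. Tate cohomology of $S$ has period four, compatibly with restriction, so it suffices to treat $j=-1,0,1,2$. Let $C\le S$ be a non-trivial cyclic subgroup. It contains $Z$, and $Y_f$ is free over $\bar C=C/Z$. So $Y\down_C$ is a permutation lattice and $\HH^{\pm1}(C,Y)=0$.
\begin{itemize}
\item For $j=\pm1$, we have $\HH^j_\omega(S,Y)=\HH^j(S,Y)\cong\HH^j(\bar S,Y_f)\neq0$.
\item For $j=2$, inflation $H^2(\bar S,Y_f)\to H^2(S,Y)$ is injective because $H^1(Z,Y)=0$. Its image dies on $C$ because $H^2(\bar C,Y_f)=0$.
\item For $j=0$, the norm of $S$ acts as twice the norm of $\bar S$. So $v\mapsto2v$ embeds $\HH^0(\bar S,Y_f)$ in $\HH^0(S,Y)$. Its image dies in $\HH^0(C,Y)=Y^C/2Y^C$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro4}]
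A non-cyclic $p$-group contains $C_p\times C_p$ or $Q_8$. Let $S\le G$ be such a subgroup, and let $Y$ run over the lattices given by Lemma~\ref{family}. Put
\[
M_Y=E_Y\up_S^G,\qquad N_Y=(Y'\oplus Y)\up_S^G,\qquad x_Y=M_Y-N_Y=\delta_Y\up^G .
\]
The lattices $M_Y$ and $N_Y$ have the same character. For any $\Z_p[S]$-lattice $L$, Shapiro's lemma gives $\cH^i(L\up^G)(T)=\cH^i(L)(T\down_S)$, naturally in $T$. So $\cH^i(M_Y)\cong\cH^i(N_Y)$ for all $i$, by Lemma~\ref{split}.

We claim that the $x_Y$ span an infinite-dimensional subspace of $A(G)$. By Shapiro's lemma again, $\HH^j_\omega(S,-)$ vanishes on lattices induced from cyclic subgroups. So $Y$ is not a summand of such a lattice, and $m_Y(\theta_Sy)=m_Y(y)$ for all $y\in A(S)$. By \eqref{adjoint} and Proposition~\ref{dual},
\[
\la z^*,x_Y\ra=2d_Y\,m_Y(z\down_S)\qquad\text{for all } z\in A(G).
\]
This is non-zero for $z=Y\up^G$. On the other hand, for fixed $z$ it vanishes for all but finitely many $Y$. If the span were finite-dimensional, it would contain only finitely many indecomposable lattices in its support. But the same formula shows that, for each $Y$, some indecomposable lattice $L$ in the support of $x_Y$ has $\la z^*,L\ra\neq 0$ with $z=Y\up^G$, so the functionals $\la z^*,-\ra$ do not all vanish on $x_Y$. On a finite-dimensional span, finitely many of these functionals would have the same common kernel as all of them. All but finitely many $x_Y$ would lie in that kernel, which is a contradiction. This proves the claim.

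Hence some non-zero integral combination $\sum a_Yx_Y$ is killed by $f_1,\dots,f_k$. Put
\[
M=\bigoplus_{a_Y>0}M_Y^{\,a_Y}\oplus\bigoplus_{a_Y<0}N_Y^{-a_Y},\qquad
N=\bigoplus_{a_Y>0}N_Y^{\,a_Y}\oplus\bigoplus_{a_Y<0}M_Y^{-a_Y}.
\]
These lattices are non-isomorphic and satisfy i), ii) and iii). Adding $M^*$ to both makes them rationally self-dual.
\end{proof}

\section{Examples}\label{examples}

\subsection{Degenerate permutation pairings}

\begin{example}
Let $p=3$ and $G=C_3\times C_3\times S_3$. Then $F_G(T)=\frac12(1-T/3)(1-T)^2$. A cyclic group has at most one non-trivial one-dimensional module over $\F_3$, so a degenerate group has $\dim U\ge3$ when $p=3$. Hence $G$ is its own only degenerate subgroup. This agrees with \cite[\S7.2]{Tor}, where the pairing is found to have rank $16$ on a space of dimension $17$. The relation $\theta_{\Sigma,G}$ considered there is $e_G$. Lemma~\ref{explicit} gives
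\[
\nu_{e_G}(J_G)=1,\qquad\text{where } J_G=\{z\in\Z_3[G]:\varepsilon(z)\in9\Z_3\}.
\]
So this relation, which is trivial on all permutation lattices, is detected by an ideal of index $9$ in the group ring.
\end{example}

\begin{example}
The permutation pairing of the symmetric group $S_m$ is degenerate exactly when
\[
m\ge8\ \ (p=2),\qquad m\ge9\ \ (p=3),\qquad m\ge2p\ \ (p\ge5).
\]
In these ranges $S_m$ contains, respectively, the degenerate groups $C_2\times C_2\times A_4$, $C_3\times C_3\times S_3$ and $(C_p\times C_p)\rtimes C_{p-1}$. In the last, $C_{p-1}$ acts by a faithful character on one factor and by its inverse on the other. Conversely, a degenerate subgroup has $\dim U$ at least $4$, $3$ and $2$ respectively. For smaller $m$, a Sylow $p$-subgroup of $S_m$ has no elementary abelian section of that rank.
\end{example}

\subsection{The group $C_p\rtimes C_{p-1}$}

Let $p\ge5$ and $G=C_p\rtimes C_{p-1}$, with faithful action. The indecomposable trivial source lattices are the $p-1$ characters $\psi\colon G\to\Z_p^\times$ and their projective covers. Their characters span a space of dimension $p$, so $A(G,\triv)\cap A_0(G)$ has dimension $p-2$. The space $\BR_0(G)/\BR_p(G)$ has one basis element for each divisor of $p-1$ other than $1$. This is fewer than $p-2$, so untwisted regulator constants do not suffice.

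Every member of $\mathcal X(G)$ is a sum of characters $\psi$. By Theorem~\ref{intro3} a), a lattice $M$ is therefore determined by $M\otimes\Q_p$, the $G/C_p$-module $H^1(C_p,M)$, and the numbers $\nu_{\theta_G}(M\otimes\psi)$. These numbers sum to zero, because $\bigoplus\psi$ is induced from $C_p$. So the $p-2$ non-trivial $\psi$ are enough, and by Remark~\ref{count} none of them can be dropped.

\end{document}
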